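\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BH}{\mathbb{B}(H)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}_{\omega}}
\newcommand{\cM}{\mathcal{M}^{\omega}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title{Jung's Theorem without a Trace: Injectivity and\\ Uniqueness of Embeddings into Ocneanu Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Jung's characterization of amenable tracial von Neumann algebras to algebras of arbitrary type. Let $M$ have separable predual and the quotient weak expectation property, and consider its embeddings with normal faithful conditional expectation into Ocneanu ultrapowers. We prove the equivalence of the following statements. (1) $M$ is injective. (2) For every $\sigma$-finite type III$_1$ factor $N$, any two such embeddings into $N^{\omega}$ are unitarily conjugate. (3) This holds for the injective III$_1$ factor $N=R_{\infty}$. (4) The embeddings into $R_{\infty}^{\omega}$ form fewer than $2^{\aleph_0}$ classes, even when sequences of unital completely positive maps are allowed in place of unitaries. We also show that $M$ has no injective direct summand if and only if it has continuum many such embeddings into $R_{\infty}^{\omega}$ with no nonzero intertwiner between any two of them.
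\end{abstract}

\section{Introduction}

In \cite{Jung}, Jung discovered that amenability of a tracial von Neumann algebra can be recognized from the uniqueness of its matrix approximations. Let $R$ be the hyperfinite II$_1$ factor, and let $(M,\tau)$ be a tracial von Neumann algebra with separable predual which embeds into $R^{\omega}$. His theorem and its later refinements give the equivalence of the following statements.
\begin{itemize}
\item[(a)] $M$ is injective.
\item[(b)] Any two trace-preserving embeddings $M\to R^{\omega}$ are unitarily conjugate.
\item[(c)] The space of unitary conjugacy classes of such embeddings is separable.
\item[(d)] Any two such embeddings are conjugate by a sequence of subtracial unital completely positive (ucp) maps.
\end{itemize}
Condition (c) is due to Ozawa \cite[Appendix]{Brown}, and (d) to Atkinson and Kunnawalkam Elayavalli \cite{AKE}. Conjugacy by automorphisms of the ultrapower is studied in \cite{AGKE}. All these results concern algebras with a trace.

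Outside the tracial setting, the existence of embeddings is understood. Ando, Haagerup and Winsl\o w \cite{AHW} proved that a von Neumann algebra with separable predual has Kirchberg's quotient weak expectation property (QWEP) exactly when it embeds, with a normal faithful conditional expectation, into the Ocneanu ultrapower $R_{\infty}^{\omega}$ of the injective III$_1$ factor. We call an embedding with such an expectation \emph{expected}. These embeddings are also the basis of the model theory of W$^*$-probability spaces \cite{GH}.

We ask when an expected embedding into $R_{\infty}^{\omega}$ is unique. To our knowledge this has not been answered. The closest type III results that we know are the approximate innerness theorems for automorphisms \cite{KST} and finite index endomorphisms \cite{MT} of injective factors. Our main result answers the question with no assumption on the type or the center.

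\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra with separable predual and {\rm QWEP}. Then the statements below are equivalent.
\begin{itemize}
\item[{\rm(1)}] $M$ is injective.
\item[{\rm(2)}] For every $\sigma$-finite type ${\rm III}_1$ factor $N$, any two expected embeddings $M\to N^{\omega}$ are unitarily conjugate, and the unitary can be chosen to conjugate any prescribed normal faithful expectations onto their ranges.
\item[{\rm(3)}] Any two expected embeddings $M\to R_{\infty}^{\omega}$ are unitarily conjugate.
\item[{\rm(4)}] Any two expected embeddings $M\to R_{\infty}^{\omega}$ are ucp equivalent.
\item[{\rm(5)}] There are fewer than $2^{\aleph_0}$ expected embeddings $M\to R_{\infty}^{\omega}$ up to ucp equivalence.
\end{itemize}
\end{theorem}

Ucp equivalence is defined in \S2.2. Neither the unitaries in (3) nor the maps in (4) and (5) are required to preserve a state. Thus their modulus of continuity in the strong topology, which in the tracial case is known in advance, depends on the pair of embeddings. The embeddings we construct have to exclude all such moduli simultaneously.

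Our second result describes the opposite extreme. Two embeddings $i,j\colon M\to Q$ are \emph{disjoint} if $v=0$ is the only element of $Q$ with $vi(x)=j(x)v$ for all $x\in M$.

\begin{theorem}\label{second}
Let $M\neq 0$ be a von Neumann algebra with separable predual and {\rm QWEP}. Then the statements below are equivalent.
\begin{itemize}
\item[{\rm(1)}] $M$ has no nonzero injective direct summand.
\item[{\rm(2)}] There are $2^{\aleph_0}$ pairwise disjoint expected embeddings $M\to R_{\infty}^{\omega}$.
\item[{\rm(3)}] There are two disjoint expected embeddings $M\to R_{\infty}^{\omega}$.
\end{itemize}
\end{theorem}

Section 2 fixes notation and states the results we use. Section 3 proves uniqueness for injective algebras by reducing it to the centralizer of an ultrapower state. Section 4 constructs inequivalent embeddings from a convergent sequence in the Effros--Mar\'echal topology and completes the proofs of both theorems. The idea of comparing one approximation with much better ones, and of passing to sparse subsequences, comes from the tracial arguments of Jung and Ozawa.

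\section{Preliminaries}

\subsection{Notation}

We fix a free ultrafilter $\omega$ on $\N$ and a separable infinite-dimensional Hilbert space $H$. For a state $\varphi$, put $\|x\|_{\varphi}=\varphi(x^*x)^{1/2}$. We have $\|yx\|_{\varphi}\le\|y\|\|x\|_{\varphi}$. If $\varphi$ is normal, this seminorm is $\sigma$-weakly lower semicontinuous. If it is also faithful, the seminorm gives the strong topology on bounded sets. Limits of bounded sequences of operators along ultrafilters are $\sigma$-weak unless stated otherwise.

We abbreviate completely positive and contractive by ccp. Neither ucp nor ccp maps are assumed normal. Embeddings are unital, normal and injective $*$-homomorphisms.

An \emph{expected pair} from $M$ to $Q$ is a pair $(i,E)$, where $i\colon M\to Q$ is an embedding and $E\colon Q\to M$ is a normal faithful ucp map with $E\circ i=\id_M$. Then $i\circ E$ is a conditional expectation onto $i(M)$. Two pairs are \emph{conjugate} if some unitary $u\in Q$ satisfies
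\[
i_2=\Ad u\circ i_1,\qquad E_2=E_1\circ\Ad u^*.
\]
Recall that there is at most one conditional expectation onto a given subalgebra which preserves a given faithful state.

\subsection{The Ocneanu Ultrapower}

Let $N$ be a von Neumann algebra with a normal faithful state $\varphi$. Put
\begin{align*}
\cI&=\{(x_l)\in\ell^{\infty}(\N,N):\ \lim_{l\to\omega}(\|x_l\|_{\varphi}+\|x_l^*\|_{\varphi})=0\},\\
\cM&=\{x\in\ell^{\infty}(\N,N):\ x\cI+\cI x\subset\cI\}.
\end{align*}
The quotient $N^{\omega}=\cM/\cI$ is a von Neumann algebra with the normal faithful state $\varphi^{\omega}((x_l)^{\omega})=\lim_{\omega}\varphi(x_l)$. The ultraproduct $(N_l,\varphi_l)^{\omega}$ of a sequence is defined in the same way. Contractions of $N^{\omega}$ are represented by sequences of contractions. Unitaries are represented by sequences of unitaries, since they are exponentials.

\begin{theorem}[Ando--Haagerup {\cite[\S4]{AH}}]\label{AH}
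Let $N$ be a $\sigma$-finite type ${\rm III}_1$ factor.
\begin{itemize}
\item[{\rm(1)}] $N^{\omega}$ is a type ${\rm III}_1$ factor, and any two normal faithful states on it are unitarily conjugate.
\item[{\rm(2)}] The centralizer $(N^{\omega})_{\varphi^{\omega}}$ is a type ${\rm II}_1$ factor.
\item[{\rm(3)}] $(x_l)^{\omega}$ lies in this centralizer if and only if $\lim_{\omega}\|x_l\varphi-\varphi x_l\|=0$.
\end{itemize}
\end{theorem}

\begin{definition}
Let $i,j\colon M\to N^{\omega}$ be embeddings. We call $j$ a \emph{ucp image} of $i$ if there are ucp maps $\theta_l\colon N\to N$ such that $(\theta_l(x_l))$ represents $j(x)$ whenever $(x_l)$ represents $i(x)$. The embeddings are \emph{ucp equivalent} if each is a ucp image of the other.
\end{definition}

Unitarily conjugate embeddings are ucp equivalent. Taking $x=0$ in the definition shows that $(\theta_l)$ maps $\cI$ into itself.

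\subsection{The Effros--Mar\'echal Topology}

Let $M_n,M$ be von Neumann algebras on $H$. By \cite[Theorem 2.8]{HW}, $M_n\to M$ in the Effros--Mar\'echal topology precisely when both of the following hold:
\begin{itemize}
\item every element of $M$ is the $*$-strong limit of a bounded sequence $x_n\in M_n$;
\item every weak cluster point of a bounded sequence $x_n\in M_n$ belongs to $M$.
\end{itemize}

\begin{theorem}[Ando--Haagerup--Winsl\o w {\cite[Theorems 1.1, 3.1, 3.3]{AHW}}]\label{AHW}
Let $M$ have separable predual.
\begin{itemize}
\item[{\rm(1)}] $M$ has {\rm QWEP} if and only if it has an expected embedding into $R_{\infty}^{\omega}$.
\item[{\rm(2)}] Suppose that $M$ and $N$ act standardly on $H$ and that $M$ has an expected embedding into $N^{\omega}$. Then a sequence of unitary conjugates of $N$ converges to $M$.
\item[{\rm(3)}] Suppose that $M_n\to M$, and let $\chi$ be a normal faithful state on $\BH$. Sending the limit of a bounded $*$-strongly convergent sequence $x_n\in M_n$ to $(x_n)^{\omega}$ defines an expected embedding $M\to(M_n,\chi|_{M_n})^{\omega}$.
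\end{itemize}
\end{theorem}

\section{Uniqueness of Embeddings of Injective von Neumann Algebras}

In this section $N$ is a $\sigma$-finite type III$_1$ factor with a normal faithful state $\varphi$. We write $\psi=\varphi^{\omega}$ and $P=(N^{\omega})_{\psi}$.

\begin{theorem}\label{unique}
Let $M$ be injective with separable predual. Then any two expected pairs from $M$ to $N^{\omega}$ are conjugate.
\end{theorem}

We need three lemmas. A diagonal sequence of unitaries need not belong to $\cM$, but it does when the unitaries come from the centralizer.

\begin{lemma}\label{diagonal}
Let $x_j,y_j\in N^{\omega}$ $(j\in\N)$. Suppose that for each $k$ there is a unitary $u^{(k)}\in P$ with $u^{(k)}x_ju^{(k)*}=y_j$ for $j\le k$. Then there is a unitary $u\in P$ with $ux_ju^*=y_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose representing sequences $(x_{j,l})$, $(y_{j,l})$ and $(u^{(k)}_l)$, the last consisting of unitaries. Let $I_k$ be the set of $l\ge k$ such that
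\[
\|u_l^{(k)}\varphi-\varphi u_l^{(k)}\|<\frac1k,\qquad
\|u_l^{(k)}x_{j,l}u_l^{(k)*}-y_{j,l}\|_{\varphi}<\frac1k\quad(j\le k).
\]
By Theorem \ref{AH}(3), $I_k\in\omega$. Let $k(l)$ be the largest $k$ with $l\in I_k$, or $1$ if there is none. Then $k(l)\to\infty$ along $\omega$.

Put $u_l=u_l^{(k(l))}$. Since $\lim_{\omega}\|u_l\varphi-\varphi u_l\|=0$, multiplication by $(u_l)$ on either side preserves $\cI$. Hence $u=(u_l)^{\omega}$ is a unitary of $P$, and $\|ux_ju^*-y_j\|_{\psi}=0$ for every $j$.
\end{proof}

\begin{lemma}\label{finite}
Theorem \ref{unique} holds when $M$ is finite.
\end{lemma}

\begin{proof}
Let $\tau$ be a normal faithful tracial state on $M$, and let $(i_1,E_1)$, $(i_2,E_2)$ be expected pairs. By Theorem \ref{AH}(1), we may conjugate each pair so that $\tau\circ E_1=\tau\circ E_2=\psi$. For $x\in M$, $y\in N^{\omega}$ and $j=1,2$,
\[
\psi(i_j(x)y)=\tau(xE_j(y))=\tau(E_j(y)x)=\psi(yi_j(x)).
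\]
Thus $i_1,i_2$ are trace-preserving embeddings into the II$_1$ factor $P$.

By Connes' theorem \cite{Connes}, $M$ is generated by an increasing sequence of finite-dimensional unital subalgebras. On each of them $i_1$ and $i_2$ are conjugate in $P$, by comparison of projections. Lemma \ref{diagonal} and normality give a unitary $u\in P$ with $i_2=\Ad u\circ i_1$. Both $i_2\circ E_2$ and $i_2\circ E_1\circ\Ad u^*$ are $\psi$-preserving expectations onto $i_2(M)$, so they coincide.
\end{proof}

The next lemma is a consequence of the classification of injective factors.

\begin{lemma}\label{structure}
Let $M$ be injective with separable predual. There are a normal faithful state $\rho$ on $M$ and finite von Neumann subalgebras $A_1\subset A_2\subset\cdots$ generating $M$, with $\rho$-preserving conditional expectations $F_k\colon M\to A_k$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is a factor. If it is finite, take $A_k=M$. If it is semifinite and infinite, write $M=\mathbb{B}(\ell^2)\overline{\otimes}M_0$ with $M_0$ finite. Take the product of a faithful diagonal state and the trace, and let $A_k=(M_k(\mathbb{C})\oplus\mathbb{C})\otimes M_0$.

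If $M$ is of type III, it is a Krieger factor \cite{Connes,Haagerup}. So it is the von Neumann algebra of a nonsingular equivalence relation on a probability space $(X,\mu)$ which is an increasing union of relations with finite classes. Let $A_k$ be the algebras of these subrelations, and let $\rho$ be the composition of $\mu$ with the expectation onto $L^{\infty}(X)$. Each $A_k$ is finite of type I, and restriction to the subrelation gives $F_k$.

In general, write $M=\int_Z^{\oplus}M_z\,d\nu(z)$, where $(Z,\nu)$ is a standard probability space and $(M_z)$ is a Borel field of injective factors on $H$. Choose Borel fields $x_j(z)$ which are $*$-strongly dense in the unit balls. For each $z$, consider normal faithful states $\rho_z,\tau_{k,z}$ on $\BH$ and contractions $a_{k,j}(z)\in M_z$ subject to the following conditions, where $b,c$ run over all $*$-monomials, including $1$, in the elements $a_{k',j}(z)$ with $k'\le k$:
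\begin{align*}
\tau_{k,z}(bc)&=\tau_{k,z}(cb),\\
\rho_z(b\,x_j(z)\,c)&=\rho_z(b\,a_{k,j}(z)\,c),\\
a_{k,j}(z)&\longrightarrow x_j(z)\quad\text{strongly as }k\to\infty.
\end{align*}
These are countably many Borel conditions on a standard Borel space. They can be satisfied for each $z$: use the factor case with $a_{k,j}=F_k(x_j)$, and extend the states to normal faithful states on $\BH$ \cite[Lemma 5.6]{HW}. By the Jankov--von Neumann theorem, the data can be chosen measurably in $z$.

Let $A_{k,z}$ be the von Neumann algebra generated by the $a_{k',j}(z)$ with $k'\le k$. It is finite by the first condition. By the second condition, density and weak compactness, for each contraction $x\in M_z$ there is a contraction $a\in A_{k,z}$ with $\rho_z(bxc)=\rho_z(bac)$ for all $b,c\in A_{k,z}$. The element $a$ is unique, and $x\mapsto a$ extends to a $\rho_z$-preserving conditional expectation. By the third condition, the $A_{k,z}$ generate $M_z$. Integrating over $Z$ gives $\rho$, $A_k$ and $F_k$.
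\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $(i_1,E_1)$, $(i_2,E_2)$ be expected pairs, and take $\rho,A_k,F_k$ from Lemma \ref{structure}. By Theorem \ref{AH}(1), we may assume that $\rho\circ E_1=\rho\circ E_2=\psi$.

Each $A_k$ is finite and injective. Lemma \ref{finite}, applied to the pairs $(i_j|_{A_k},F_k\circ E_j)$, gives a unitary $u_k\in N^{\omega}$ with
\[
i_2|_{A_k}=\Ad u_k\circ i_1|_{A_k},\qquad
F_k\circ E_2=F_k\circ E_1\circ\Ad u_k^*.
\]
Applying $\rho$ to the second identity gives $\psi=\psi\circ\Ad u_k^*$. Thus all the $u_k$ lie in the same centralizer $P$, although they were constructed using unrelated traces.

Apply Lemma \ref{diagonal} to the images under $i_1$ and $i_2$ of a countable subset of $\bigcup_kA_k$ which generates $M$. We obtain a unitary $u\in P$ with $i_2=\Ad u\circ i_1$. As in Lemma \ref{finite}, it follows that $E_2=E_1\circ\Ad u^*$.
\end{proof}

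\section{Characterizations of Injective von Neumann Algebras}

Throughout this section $N$ is a type III$_1$ factor with separable predual and a normal faithful state $\varphi$. The algebra $M\ne0$ has separable predual and admits an expected embedding into $N^{\omega}$.

A map $M\to M$ is \emph{$N$-factorable} if it equals $\alpha\circ\beta$ for some ccp maps $\beta\colon M\to N$ and $\alpha\colon N\to M$. We shall prove the following two theorems.

\begin{theorem}\label{many}
Suppose that $\id_M$ is not a pointwise strong limit of $N$-factorable maps. Then there are $2^{\aleph_0}$ expected embeddings $M\to N^{\omega}$, no two of which are ucp equivalent.
\end{theorem}

\begin{theorem}\label{disjoint}
Suppose that $N=R_{\infty}$ and that $M$ has no nonzero injective direct summand. Then there are $2^{\aleph_0}$ pairwise disjoint expected embeddings $M\to N^{\omega}$.
\end{theorem}

\subsection{Embeddings Obtained by Reindexing}

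Under either hypothesis $M$ is infinite-dimensional, so we may let $M$ and $N$ act standardly on $H$. By Theorem \ref{AHW}(2), there are factors $M_n\cong N$ on $H$ with $M_n\to M$. Fix a normal faithful state $\chi$ on $\BH$. Any two normal states on a III$_1$ factor are approximately unitarily equivalent in norm \cite{CS}. Hence there are isomorphisms $\Phi_n\colon M_n\to N$ with
\begin{equation}\label{states}
\|\varphi\circ\Phi_n-\chi|_{M_n}\|\le 1/n.
\end{equation}

Let $\cA\subset\ell^{\infty}(\N,N)$ be the C$^*$-algebra of sequences $a=(a_n)$ for which $\Phi_n^{-1}(a_n)$ converges $*$-strongly, and denote the limit by $q(a)$. Then $q\colon\cA\to M$ is a surjective unital $*$-homomorphism. In particular, every contraction of $M$ lifts to a contraction of $\cA$.

If $f\colon\N\to\N$ tends to infinity, then $M_{f(l)}\to M$. By (\ref{states}), the maps $\Phi_{f(l)}$ identify $(M_{f(l)},\chi|_{M_{f(l)}})^{\omega}$ with $N^{\omega}$. Theorem \ref{AHW}(3) therefore gives an expected embedding
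\[
i_f\colon M\to N^{\omega},\qquad i_f(q(a))=(a_{f(l)})^{\omega}\quad(a\in\cA).
\]
The functions $f$ will be chosen by the following lemma.

\begin{lemma}\label{sparse}
Suppose we are given countably many binary relations $\sim$ on $\N$, such that $\{m:n\sim m\}$ is finite for each relation and each $n$. Then there are functions $f_t\colon\N\to\N$ $(1\le t\le2)$ tending to infinity such that, for each relation and all $t<t'$, the set $\{l:f_t(l)\sim f_{t'}(l)\}$ is finite.
\end{lemma}

\begin{proof}
Enumerate the relations as $\sim_1,\sim_2,\ldots$. Inductively choose $n_1<n_2<\cdots$ so that $n_j\sim_k n_{j'}$ fails whenever $j<j'$ and $k\le j'$. Put $f_t(l)=n_{\lfloor tl\rfloor}$. For $t<t'$ we have $\lfloor tl\rfloor<\lfloor t'l\rfloor$ for all large $l$, and the assertion follows.
\end{proof}

A linear map $\theta\colon N\to N$ will be called \emph{$(\delta,\varepsilon)$-continuous} if
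\[
\|y\|\le2,\quad\|y\|_{\varphi}\le\delta
\quad\Longrightarrow\quad
\|\theta(y)\|_{\varphi}\le\varepsilon.
\]

\begin{lemma}\label{continuity}
Let $(\theta_l)$ be either a sequence of ccp maps on $N$ which maps $\cI$ into itself, or the sequence $\theta_l(y)=yv_l$ for some $(v_l)\in\cM$. For every $\varepsilon>0$ there is $\delta>0$ such that $\theta_l$ is $(\delta,\varepsilon)$-continuous for $\omega$-almost all $l$.
\end{lemma}

\begin{proof}
Let $(y_l)$ be bounded with $\lim_{\omega}\|y_l\|_{\varphi}=0$. Then $(y_l^*y_l)\in\cI$. In the first case, the Schwarz inequality gives $\|\theta_l(y_l)\|_{\varphi}^2\le\varphi(\theta_l(y_l^*y_l))$. In the second, $\|\theta_l(y_l)\|_{\varphi}^2=\varphi(v_l^*y_l^*y_lv_l)$. So in both cases $\lim_{\omega}\|\theta_l(y_l)\|_{\varphi}=0$.

Let $\delta_l$ be the infimum of $\|y\|_{\varphi}$ over all $y$ with $\|y\|\le2$ and $\|\theta_l(y)\|_{\varphi}>\varepsilon$, with $\delta_l=1$ if there is no such $y$. If $\lim_{\omega}\delta_l=0$, elements attaining these infima to within $1/l$ contradict the preceding paragraph. Hence we can take $0<\delta<\lim_{\omega}\delta_l$.
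\end{proof}

For a free ultrafilter $\cU$ on $\N$, define a ucp map
\[
L\colon\ell^{\infty}(\N,N)\to M,\qquad L(y)=\lim_{m\to\cU}\Phi_m^{-1}(y_m).
\]
Its values lie in $M$ because $M_m\to M$. For $y\in\ell^{\infty}(\N,N)$ and $a\in\cA$, strong convergence and (\ref{states}) give
\begin{equation}\label{L}
L(ya)=L(y)q(a),\qquad
\chi(L(y))=\lim_{\cU}\varphi(y_m),\qquad
\|L(y)\|_{\chi}\le\lim_{\cU}\|y_m\|_{\varphi}.
\end{equation}
The next lemma is the main step. It produces a map on $M$ from maps which are continuous only at one fixed scale.

\begin{lemma}\label{key}
Let $r,s\in\N$ and $\varepsilon>0$. Let $\alpha_m,\beta_m\colon N\to N$ be ccp maps such that, for $\cU$-almost all $m$, the map $\alpha_m$ is $(2/r,\varepsilon)$-continuous and the map $\beta_m$ is $(1/s,1/r)$-continuous. Then there is an $N$-factorable map $T$ such that, for all contractions $a\in\cA$ and $b\in N$,
\[
\Big\|\lim_{m\to\cU}\beta_m(a_m)-b\Big\|_{\varphi}\le\frac1r
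\quad\Longrightarrow\quad
\big\|T(q(a))-L\big((\alpha_m(b))_m\big)\big\|_{\chi}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Define ccp maps $\alpha\colon N\to M$ and $\Theta\colon\cA\to N$ by
\[
\alpha(b)=L\big((\alpha_m(b))_m\big),\qquad
\Theta(a)=\lim_{m\to\cU}\beta_m(a_m).
\]
If $y$ is a contraction in $J=\ker q$, then $\|y_m\|_{\varphi}\to0$ by (\ref{states}), and so $\|\Theta(y)\|_{\varphi}\le1/r$.

Extend $\Theta$ to a normal ccp map $\cA^{**}\to N$. Let $e$ be the central projection with $J^{**}=e\cA^{**}$. The map $a\mapsto(1-e)a$ is a $*$-homomorphism which vanishes on $J$. Therefore
\[
\beta(q(a))=\Theta((1-e)a)
\]
defines a ccp map $\beta\colon M\to N$. For a contraction $a\in\cA$, the element $ea$ is a weak$^*$ limit of contractions in $J$, so $\|\Theta(ea)\|_{\varphi}\le1/r$.

If $a,b$ are as in the statement, it follows that $\|\beta(q(a))-b\|_{\varphi}\le2/r$. Also $\|\beta(q(a))-b\|\le2$. The continuity of the maps $\alpha_m$ and (\ref{L}) now give $\|\alpha(\beta(q(a))-b)\|_{\chi}\le\varepsilon$. Take $T=\alpha\circ\beta$.
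\end{proof}

\subsection{Inequivalent and Disjoint Embeddings}

\begin{proof}[Proof of Theorem \ref{many}]
By hypothesis, there are a finite set $F\subset\cA$ of contractions and $\varepsilon>0$ such that no $N$-factorable map $T$ satisfies
\begin{equation}\label{obstruction}
\|T(q(a))-q(a)\|_{\chi}\le2\varepsilon\qquad(a\in F).
\end{equation}
For $r,s\in\N$, write $n\sim_{r,s}m$ if there are a $(2/r,\varepsilon)$-continuous ucp map $\alpha$ and a $(1/s,1/r)$-continuous ucp map $\beta$ on $N$ such that
\[
\|\alpha(a_n)-a_m\|_{\varphi}\le\varepsilon,\qquad
\|\beta(a_m)-a_n\|_{\varphi}\le1/r\qquad(a\in F).
\]

\noindent\textbf{Claim.} For fixed $r,s,n$, the set $\{m:n\sim_{r,s}m\}$ is finite.

Otherwise, choose a free ultrafilter $\cU$ containing this set, and maps $\alpha_m,\beta_m$ witnessing the relation for each of its elements. Let $T$ be given by Lemma \ref{key}. For $a\in F$ we may take $b=a_n$ in that lemma. By (\ref{L}),
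\[
\big\|L\big((\alpha_m(a_n))_m\big)-q(a)\big\|_{\chi}\le\varepsilon.
\]
Hence $T$ satisfies (\ref{obstruction}), which is impossible. This proves the claim.

\medskip
Let $(f_t)$ be given by Lemma \ref{sparse} for these relations. Suppose that $t<t'$ and that $i_f,i_g$ are ucp equivalent, where $f=f_t$ and $g=f_{t'}$. Let $(\alpha_l)$ carry $i_f$ to $i_g$, and let $(\beta_l)$ carry $i_g$ to $i_f$. By Lemma \ref{continuity}, we can choose first $r$ and then $s$ so that, for $\omega$-almost all $l$, the map $\alpha_l$ is $(2/r,\varepsilon)$-continuous and $\beta_l$ is $(1/s,1/r)$-continuous. Moreover,
\[
\lim_{\omega}\|\alpha_l(a_{f(l)})-a_{g(l)}\|_{\varphi}
=\lim_{\omega}\|\beta_l(a_{g(l)})-a_{f(l)}\|_{\varphi}=0\qquad(a\in F).
\]
Thus $f(l)\sim_{r,s}g(l)$ for $\omega$-almost all $l$, contrary to Lemma \ref{sparse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Since $N$ is injective, every $N$-factorable map extends to a ccp map $\BH\to M$.

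\medskip
\noindent\textbf{Claim 1.} For each $k\in\N$ there are a finite set $F_k\subset\cA$ of contractions and $\varepsilon_k>0$ for which no $N$-factorable $T$ and positive contraction $z\in M$ satisfy
\begin{equation}\label{corner}
\chi(z)\ge k^{-2},\qquad
\|T(q(a))-zq(a)\|_{\chi}\le2\varepsilon_k\quad(a\in F_k).
\end{equation}

If this failed for some $k$, we could extend the maps to $\BH$ and take $\sigma$-weak cluster points of the maps and of the elements $z$. We would get a ccp map $\Psi\colon\BH\to M$ and a nonzero positive contraction $z\in M$ with $\Psi(x)=zx$ for all $x\in M$. Since $\Psi$ preserves adjoints, $z$ is central. Choose $c>0$ with $p=1_{[c,1]}(z)\ne0$. With the inverse taken in $Mp$, the map $x\mapsto(zp)^{-1}\Psi(x)$ is a ucp projection from $p\BH p$ onto $Mp$. Hence $Mp$ is injective, a contradiction.

\medskip
For $d,k,r,s\in\N$, write $n\sim_{d,k,r,s}m$ if there is a contraction $v\in N$ with the following properties.
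\begin{itemize}
\item[(i)] $\varphi(v^*v)\ge1/d$, and $y\mapsto yv$ is $(1/k,1/(2d^2))$-continuous.
\item[(ii)] $y\mapsto vyv^*$ is $(2/r,\varepsilon_k)$-continuous, and $y\mapsto v^*yv$ is $(1/s,1/r)$-continuous.
\item[(iii)] $\|a_mv-va_n\|_{\varphi}\le1/r$ and $\|a_nv^*-v^*a_m\|_{\varphi}\le\varepsilon_k$ for all $a\in F_k$.
\end{itemize}

\noindent\textbf{Claim 2.} For fixed $d,k,r,s,n$, the set $\{m:n\sim_{d,k,r,s}m\}$ is finite.

Otherwise, choose a free ultrafilter $\cU$ containing this set. Choose witnesses $v_m$ on the set, and put $v_m=0$ off it. Define positive contractions
\[
h=\lim_{m\to\cU}v_m^*v_m\in N,\qquad
z=L\big((v_mhv_m^*)_m\big)\in M.
\]
By the first part of (i),
\[
d^{-2}\le\varphi(h)^2\le\varphi(h^2)
=\lim_{\cU}\varphi(hv_m^*v_m)
\le\lim_{\cU}\|hv_m^*v_m\|_{\varphi}.
\]
The second part of (i) then forces $\|hv_m^*\|_{\varphi}>1/k$ for $\cU$-almost all $m$. Since $h^2\le h$,
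\[
\chi(z)=\lim_{\cU}\varphi(v_mhv_m^*)
\ge\lim_{\cU}\|hv_m^*\|_{\varphi}^2\ge k^{-2}.
\]

By (ii), Lemma \ref{key} applies to $\alpha_m(y)=v_myv_m^*$ and $\beta_m(y)=v_m^*yv_m$. Let $T$ be the resulting map, and let $a\in F_k$. By (iii),
\[
\Big\|\lim_{\cU}\beta_m(a_m)-ha_n\Big\|_{\varphi}
=\Big\|\lim_{\cU}v_m^*(a_mv_m-v_ma_n)\Big\|_{\varphi}\le1/r,
\]
so we may take $b=ha_n$ in the lemma. By (\ref{L}) and (iii),
\[
\big\|L\big((\alpha_m(ha_n))_m\big)-zq(a)\big\|_{\chi}
\le\lim_{\cU}\|v_mh(a_nv_m^*-v_m^*a_m)\|_{\varphi}\le\varepsilon_k.
\]
Thus $T$ and $z$ satisfy (\ref{corner}), contrary to Claim 1. This proves Claim 2.

\medskip
Let $(f_t)$ be given by Lemma \ref{sparse} for these relations. Let $t<t'$, and put $f=f_t$, $g=f_{t'}$. Suppose that a nonzero contraction $v=(v_l)^{\omega}$, represented by contractions, satisfies $vi_f(x)=i_g(x)v$ for all $x\in M$. Then also $i_f(x)v^*=v^*i_g(x)$.

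Choose $d$ with $\varphi^{\omega}(v^*v)>1/d$. By Lemma \ref{continuity}, we can choose $k$, then $r$, then $s$, so that $v_l$ satisfies (i) and (ii) for $\omega$-almost all $l$. The intertwining relations give (iii), with $n=f(l)$ and $m=g(l)$, for $\omega$-almost all $l$. This contradicts Lemma \ref{sparse}. Hence the embeddings $i_{f_t}$ are pairwise disjoint.
\end{proof}

We can now prove the results of the introduction. By Theorem \ref{AHW}(1), the QWEP assumption allows us to use Theorems \ref{many} and \ref{disjoint} with $N=R_{\infty}$.

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2) is Theorem \ref{unique}, and (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are immediate.

Assume (5). By Theorem \ref{many}, $\id_M$ is a pointwise strong limit of $R_{\infty}$-factorable maps. Represent $M$ on $H$. Each of these maps extends to a ccp map $\BH\to M$, because $R_{\infty}$ is injective. A pointwise $\sigma$-weak cluster point of the extensions is a conditional expectation of $\BH$ onto $M$. This gives (1).
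\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1)$\Rightarrow$(2) is Theorem \ref{disjoint}, and (2)$\Rightarrow$(3) is clear.

For (3)$\Rightarrow$(1), suppose that $Mp$ is injective for a nonzero central projection $p$. Let $i_1,i_2\colon M\to R_{\infty}^{\omega}$ be expected embeddings. Since $R_{\infty}^{\omega}$ is a $\sigma$-finite type III factor, it contains isometries $w_j$ with $w_jw_j^*=i_j(p)$. The maps $x\mapsto w_j^*i_j(x)w_j$ are expected embeddings of $Mp$. By Theorem \ref{unique}, some unitary $u$ conjugates the first to the second. Then $v=w_2uw_1^*$ is nonzero and satisfies $vi_1(x)=i_2(x)v$ for all $x\in M$. So no two expected embeddings are disjoint.
\end{proof}

\begin{remark}
The restriction to sequences of ucp maps in Theorem \ref{main}(4) is necessary. For any two expected pairs $(i_1,E_1)$, $(i_2,E_2)$ of any algebra $M$, the normal ucp map $i_2\circ E_1$ on the ultrapower carries $i_1$ to $i_2$. Our argument does not decide whether the unitaries in Theorem \ref{main}(3) can be replaced by arbitrary automorphisms of $R_{\infty}^{\omega}$.
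\end{remark}

\end{document}
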